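\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\HH{\mathcal{H}}
\def\T{\mathcal{T}}
\def\PP{\mathcal{P}}

\begin{document}
\title{On the multicolor Ramsey number of the messy path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M=\{abc,bcd,def\}$ be the 3-uniform messy path and let $r_k(\M)$ be its $k$-color Ramsey number. Bohman and Zhu proved that $r_k(\M)\le(1.596+o(1))k$, and the true value was believed to be $k+5$. We prove that
\[ k+\lfloor k/29\rfloor<r_k(\M)\le \tfrac{19}{13}k<1.462k \]
for all large $k$. The lower bound holds for every $k$, so $r_k(\M)>k+5$ whenever $k\ge145$.
\end{abstract}

\section{Introduction}

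For a 3-uniform hypergraph $\HH$, let $r_k(\HH)$ be the least $n$ for which a monochromatic $\HH$ is unavoidable when the triples of an $n$-set are colored with $k$ colors. We are interested in the growth of $r_k(\HH)$ when $\HH$ is fixed and $k$ tends to infinity.

The 3-uniform paths with three edges are the tight path $\T=\{abc,bcd,cde\}$, the loose path $\LL=\{abc,cde,efg\}$ and the messy path $\M=\{abc,bcd,def\}$. Axenovich, Gy\'arf\'as, Liu and Mubayi \cite{AGLM} showed that $r_k(\T)=(2+o(1))k$. For the loose path, \L uczak and Polcyn \cite{LP} proved $r_k(\LL)<1.975k+7\sqrt k$. Bohman and Zhu \cite{BZ} reduced this to $1.531k$ for large $k$, and for the messy path they obtained
\[ r_k(\M)\le\Big(\frac{10+\sqrt{19}}{9}+o(1)\Big)k\approx1.595k. \]
We know of no later improvement for $\M$. In the other direction, $k-1$ stars and a clique on five vertices give $r_k(\M)\ge k+5$, and \cite{BZ} records the belief that equality holds.

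We improve the upper bound for the messy path and show that the proposed value is too small by a constant factor.

\begin{main}\label{main:upper}
For all sufficiently large $k$,
\[ r_k(\M)\le \frac{19}{13}\,k<1.462k. \]
\end{main}

\begin{main}\label{main:lower}
For every $k\ge1$,
\[ r_k(\M)> k+\Big\lfloor \frac{k}{29}\Big\rfloor. \]
\end{main}

The proof of Theorem~\ref{main:upper} starts from the structure theorem of \cite{BZ}, by which a color class is, apart from $O(n)$ triples, a union of disjoint stars and a partial Steiner triple system. We also take from \cite{BZ} the idea of counting, for each pair of vertices, the stars that have one as a leaf and the other as the center. The main new step concerns two stars of the same color, with centers $v$ and $v'$. Neither star contains a triple through both $v$ and $v'$, so these triples must be colored in some other way. The pairs $vv'$ that we use lie in only $O(n^2)$ triples, which would normally be an error term. Nevertheless, coloring them has a cost of the same order as our main terms.

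The coloring for Theorem~\ref{main:lower} comes from an oriented graph with no directed triangle in which any two vertices have a common in-neighbor. Such graphs were found by Balister and Bollob\'as \cite{BB} and by Charbit \cite{Ch} as counterexamples to a conjecture of Myers; see also \cite{AHLNVW}.

Section~2 contains the proof of Theorem~\ref{main:upper} and Section~3 the proof of Theorem~\ref{main:lower}. In Section~4 we discuss what remains open.

\subsection{Definitions and notation}

Hypergraphs are 3-uniform and are identified with their edge sets. The \emph{trace} of a vertex $v$ in $\HH$ is the graph of pairs $f$ with $f\cup\{v\}\in\HH$. The \emph{codegree} of a pair is the number of edges containing it. If a pair $f$ has codegree at least 2 and $f\cup\{w\}\in\HH$, we call $w$ a \emph{petal} of $f$. The \emph{13-core} of $\HH$ is what remains after repeatedly deleting vertices of degree at most 12. An \emph{oriented graph} is a digraph with no loops and no directed cycles of length 2. We write $t_+=\max\{t,0\}$.

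\section{Upper Bound}

\subsection{Structure of Messy Path-Free Hypergraphs}

\begin{theorem}[Bohman and Zhu {\cite[Theorem 3.1]{BZ}}]\label{thm:char}
Let $\HH'$ be the 13-core of an $\M$-free hypergraph. Then $V(\HH')$ can be partitioned into sets $X$, $Y$ and $(A_y:y\in Y)$ so that every edge of $\HH'$ either lies in $X\cup Y$ or consists of a vertex $y\in Y$ and two vertices of $A_y$. Moreover, any two edges of $\HH'$ inside $X\cup Y$ share at most one vertex.
\end{theorem}

Throughout this subsection $\HH$ is $\M$-free and such a partition is fixed. A vertex of $X\cup Y$ is a \emph{Steiner vertex}, and a vertex of $A_y$ is a \emph{leaf with center $y$}. Vertices and edges of $\HH$ that are not in $\HH'$ are \emph{stray}. Petals and codegrees always refer to $\HH$ rather than $\HH'$. The two lemmas below give the control over stray edges that we need.

\begin{lemma}\label{lem:petal}
\leavevmode
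\begin{enumerate}[(a),nosep]
\item If $w$ and $a$ are distinct petals of $f$, then every edge containing $w$ meets $f\cup\{a\}$.
\item No Steiner vertex is a petal.
\item If $u$ is a leaf with center $y$, then $uy$ has codegree at least 13 and every edge of $\HH$ containing $u$ contains $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge violating (a) would form a messy path with $f\cup\{a\}$ and $f\cup\{w\}$.

By (a), the trace of a petal has a vertex cover of size 3. The trace in $\HH'$ of a Steiner vertex $y$ is either a matching with at least 13 edges, or contains a graph of minimum degree at least 13 on the nonempty set $A_y$. In neither case does it have such a cover. This proves (b).

The first assertion of (c) holds because $u$ has degree at least 13 in $\HH'$. Suppose that an edge $e$ contains $u$ but not $y$. Choose $u_1\notin e$ with $yuu_1\in\HH'$. Since $u_1\in A_y$, we can then choose $u_2\notin e$ with $yu_1u_2\in\HH'$. Now $u$ and $u_2$ are distinct petals of $yu_1$, and $e$ contradicts (a).
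\end{proof}

\begin{lemma}\label{lem:matching}
Let $\PP$ be a family of disjoint pairs of vertices. Call an edge $f\cup\{w\}$ with $f\in\PP$ \emph{special} if $w$ is not a leaf and some vertex of $f$ is not a leaf. If $\bigcup\PP$ contains $h$ non-leaves and $\HH$ has $x$ stray vertices, then there are at most $h+\frac85x$ special edges.
\end{lemma}

\begin{proof}
Each special edge $f\cup\{w\}$ distributes one unit of charge. If $f$ has codegree 1, the charge goes to a non-leaf in $f$. Otherwise $w$ is a petal of $f$, so $w$ is stray by Lemma~\ref{lem:petal}(b). If $w$ is a petal of no other member of $\PP$, the charge goes to $w$.

Suppose that $w$ is also a petal of $f'\in\PP\setminus\{f\}$. Lemma~\ref{lem:petal}(a), applied to the edge $f'\cup\{w\}$, shows that all petals of $f$ other than $w$ lie in $f'$. Hence $f'$ is unique and $f$ has at most three petals. By symmetry, $f$ contains a petal $b$ of $f'$. The edges $f\cup\{w\}$ and $f'\cup\{b\}$ meet only in $b$, so $b$ is not a leaf by Lemma~\ref{lem:petal}(c). In this case we give $4/5$ to $w$ and $1/5$ to $b$.

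A stray vertex receives at most $8/5$ in the role of $w$. A non-leaf of $\bigcup\PP$ receives at most $\max\{1,3/5\}=1$ as a member of $f$. The lemma follows.
\end{proof}

\subsection{Multicolor Ramsey number: Proof of Theorem~\ref{main:upper}}

Let $n=\lfloor19k/13\rfloor$ and
\[ g=n-k=\Big(\frac6{19}+o(1)\Big)n. \]
Suppose for a contradiction that $k$ is large and that $\binom{[n]}3$ has a $k$-coloring with no monochromatic $\M$. We write $a\lesssim b$, or $b\gtrsim a$, if $a\le b+O(n^{3/4})$. All implicit constants are absolute, so $n$ such errors add up to $o(n^2)$.

Apply Theorem~\ref{thm:char} to each color class, viewed as a hypergraph on $[n]$. Let $A_{v,c}$ be the (possibly empty) set of leaves with center $v$ in color $c$, and put $R_v=\bigcup_cA_{v,c}$. Let $m(u,v)$ be the number of colors $c$ with $u\in A_{v,c}$. Let $s(v)$ and $x(v)$ be the numbers of colors in which $v$ is a Steiner vertex and a stray vertex, respectively, and set
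\[ p^+(v)=\sum_u\big(m(v,u)-1\big)_+,\qquad p^-(v)=\sum_u\big(m(u,v)-1\big)_+. \]
In each color a vertex is a leaf, a Steiner vertex or a stray vertex. Therefore
\begin{equation}\label{eq:slots}
|\{u:m(v,u)\ge1\}|+p^+(v)+s(v)+x(v)=k.
\end{equation}

There are at most $12nk$ stray triples in all. Call a pair \emph{bad} if it lies in at least $\sqrt n$ of them; there are $O(n^{3/2})$ bad pairs. Let $V$ be the set of vertices in at most $n^{3/4}$ bad pairs, so that $|V|\gtrsim n$. Define a digraph $D$ on $V$ by making $(v,u)$ an arc if $u\ne v$, the pair $uv$ is not bad, and $m(v,u)=0$. Let $N(v)$ be the out-neighborhood of $v$ in $D$. By \eqref{eq:slots},
\begin{equation}\label{eq:deg}
|N(v)|=g+p^+(v)+s(v)+x(v)+O(n^{3/4}).
\end{equation}
For an arc $(v,u)$, let $S(v,u)\subseteq R_v$ be the union of those sets $A_{v,c}$ that contain $u$.

\begin{lemma}\label{lem:arc}
If $(v,u)$ is an arc of $D$, then
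\[ \big|(N(u)\cup N(v))\setminus S(v,u)\big|\lesssim\min\{s(u),s(v)\}. \]
Moreover $m(u,v)\ge1$, so $D$ is an oriented graph.
\end{lemma}

\begin{proof}
Let $w\ne u,v$ belong to the set on the left. For all but at most $\sqrt n$ such $w$, the triple $uvw$ lies in the core of its color. It cannot consist of a center and two of its leaves: the center is not $u$ since $m(v,u)=0$, it is not $w$ since $m(u,w)=0$ or $m(v,w)=0$, and it is not $v$ since $w\notin S(v,u)$. So $u$, $v$ and $w$ are Steiner vertices in this color, and each color accounts for at most one such $w$. This proves the inequality. Together with \eqref{eq:deg} it shows that $S(v,u)\neq\emptyset$, that is, $m(u,v)\ge1$.
\end{proof}

By Lemma~\ref{lem:arc} and \eqref{eq:deg}, whenever $u\in U\subseteq N(v)$ we have
\begin{equation}\label{eq:S}
|S(v,u)|\gtrsim g+p^+(u)+s(u)-\min\{s(u),s(v)\}+|U\setminus N(u)|.
\end{equation}
To choose $u$ we adapt the well-known argument that an oriented graph on $q$ vertices with minimum out-degree at least $2q/5$ has a directed triangle.

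\begin{lemma}\label{lem:large}
For every $v\in V$ and every nonempty $U\subseteq N(v)$ there is $u\in U$ with
\[ |S(v,u)|\gtrsim g+\tfrac35|U|-\tfrac25s(v). \]
\end{lemma}

\begin{proof}
Since $\min\{s(u),s(v)\}\le\frac35s(u)+\frac25s(v)$, by \eqref{eq:S} it suffices to find $u\in U$ with $|N(u)\cap U|\lesssim\frac25(|U|+s(u))$.

We work in the subdigraph induced by $U$. Choose a vertex $y$ whose in-degree is at least its out-degree $a$. If $a=0$, take $u=y$. Otherwise some out-neighbor $z$ of $y$ has at most $a/2$ out-neighbors in common with $y$. The in-neighbors of $y$ lie outside $S(y,z)$, so by Lemma~\ref{lem:arc} at most $\min\{s(y),s(z)\}+O(n^{3/4})$ of them are out-neighbors of $z$. At most $|U|-2a$ vertices are neither in-neighbors nor out-neighbors of $y$. Thus the out-degree $b$ of $z$ satisfies
\[ b+\tfrac32a\lesssim|U|+\min\{s(y),s(z)\}\le\tfrac25\big(|U|+s(z)\big)+\tfrac32\cdot\tfrac25\big(|U|+s(y)\big), \]
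and one of $y$ and $z$ is a suitable choice for $u$.
\end{proof}

For $v\in V$ define the weight
\[ \omega(v)=|R_v|-g-\tfrac35|N(v)|+\tfrac85\big(p^-(v)+s(v)\big), \]
and let
\[ \Omega=\sum_{v\in V}\omega(v)+\frac85\sum_{v\in[n]}x(v). \]
We estimate $\Omega$ from both sides.

\begin{lemma}\label{lem:total}
We have $\Omega\le n^2-\frac{13}5gn+o(n^2)$.
\end{lemma}

\begin{proof}
Let $E=\sum_{v\in[n]}\big(p^+(v)+s(v)+x(v)\big)$. This sum is unchanged if $p^+$ is replaced by $p^-$. Summing \eqref{eq:slots} gives $\sum_{v\in[n]}|R_v|=nk-E$. Each term of $E$ is at most $k$, so the vertices outside $V$ contribute $o(n^2)$ to it, and \eqref{eq:deg} gives $\sum_{v\in V}|N(v)|=gn+E+o(n^2)$. Hence
\[ \Omega\le(nk-E)-gn-\tfrac35(gn+E)+\tfrac85E+o(n^2)=nk-\tfrac85gn+o(n^2). \]
Now substitute $k=n-g$.
\end{proof}

Call $u\in N(v)$ a \emph{solo} out-neighbor of $v$ if $m(u,v)=1$. By Lemma~\ref{lem:arc}, every other $u\in N(v)$ has $m(u,v)\ge2$, so $v$ has at least $|N(v)|-p^-(v)$ solo out-neighbors. Let $V_1$ be the set of vertices of $V$ with a solo out-neighbor, let $V_0=V\setminus V_1$, and put $\ell=|V_0|$.

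\begin{lemma}\label{lem:V0}
We have $\sum_{v\in V_0}\omega(v)\ge\frac32g\ell+g\ell^2/n-o(n^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:deg}, there is an integer $a=g-O(n^{3/4})$ such that for every $v\in V_0$ we can choose $U_v\subseteq N(v)$ of size $a$. For $v\in V_0$ we have $p^-(v)\ge|N(v)|\gtrsim g$, so $\omega(v)\gtrsim|R_v|$. Since $D$ is oriented, the average of $|U_v\setminus N(u)|$ over $u\in U_v$ is at least $a/2$. Averaging \eqref{eq:S} therefore gives
\[ \omega(v)\gtrsim\frac32g+\frac1a\sum_{u\in U_v}p^+(u). \]
Let $j(u)$ be the number of $v\in V_0$ with $u\in U_v$. Each such $v$ has $m(u,v)\ge2$, so $p^+(u)\ge j(u)$. By the Cauchy--Schwarz inequality,
\[ \frac1a\sum_{v\in V_0}\sum_{u\in U_v}p^+(u)\ge\frac1a\sum_uj(u)^2\ge\frac{a\ell^2}{n}, \]
and the lemma follows.
\end{proof}

The next lemma is where we use the triples through two centers.

\begin{lemma}\label{lem:V1}
We have $\sum_{v\in V_1}\omega(v)+\frac85\sum_{v\in[n]}x(v)\ge2g(g-\ell)-o(n^2)$.
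\end{lemma}

\begin{proof}
Let $v\in V_1$ and apply Lemma~\ref{lem:large} to the set of solo out-neighbors of $v$. The resulting set $S(v,u)$ equals $A_{v,c(v)}$ for a single color $c(v)$. We denote it by $B_v$. Then
\begin{equation}\label{eq:B}
|B_v|\gtrsim g+\tfrac35\big(|N(v)|-p^-(v)\big)-\tfrac25s(v)\gtrsim\tfrac85g-\tfrac35p^-(v).
\end{equation}
Let $Q_v$ be the set of solo out-neighbors of $v$ that lie in $B_v$. By Lemma~\ref{lem:arc} and \eqref{eq:deg},
\[ |Q_v|\gtrsim|N(v)|-p^-(v)-s(v)\gtrsim g+x(v)-p^-(v). \]
The first inequality in \eqref{eq:B} gives $\omega(v)\gtrsim|R_v\setminus B_v|+p^-(v)+s(v)$, and hence
\begin{equation}\label{eq:w1}
\omega(v)\gtrsim g+|R_v\setminus B_v|+s(v)+x(v)-|Q_v|.
\end{equation}
Lemma~\ref{lem:large} with $U=N(v)$ gives $\omega(v)\gtrsim\frac85p^-(v)$. Together with \eqref{eq:B} this yields
\begin{equation}\label{eq:w2}
\omega(v)\gtrsim\tfrac83\big(\tfrac85g-|B_v|\big)_+.
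\end{equation}

Group the vertices $v\in V_1$ according to $c(v)$. Within a group the sets $B_v$ are disjoint. There are at most $k$ groups, so the sum of $t-1$ over all group sizes $t$ is at least $|V_1|-k\gtrsim g-\ell$. It therefore suffices to account for $2g(t-1)$ for each group of size $t$, up to a total error of $o(n^2)$.

\medskip\noindent\textbf{Case 1.} \emph{Groups of size $t\ne2$.}

For $t=1$, \eqref{eq:w2} gives $\omega(v)\gtrsim0$. For $t\ge3$, it shows that the weight of the group is, up to an error of $O(tn^{3/4})$, at least
\[ \tfrac{64}{15}gt-\tfrac83n\ \ge\ 2g(t-1)+\tfrac{44}5g-\tfrac83n\ \ge\ 2g(t-1), \]
where the last step uses $g\ge10n/33$.

\medskip\noindent\textbf{Case 2.} \emph{Groups of size $2$.}

We treat these together. Let $\PP$ be the family of these groups, let $P=\bigcup\PP$, and let $v'$ denote the partner of $v\in P$. Since $Q_v\subseteq B_v$ and $B_v\cap B_{v'}=\emptyset$,
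\begin{equation}\label{eq:QR}
|Q_v\cap R_{v'}|\le|R_{v'}\setminus B_{v'}|.
\end{equation}

Now let $w\in Q_v\setminus R_{v'}$. In color $c(v)$ the vertex $w$ is a leaf and $v'$ is a Steiner vertex, so $w\ne v'$. Let $c$ be the color of $vv'w$. We claim that this triple is special in color $c$, in the sense of Lemma~\ref{lem:matching}.

If $v$ and $v'$ were both leaves in color $c$, then by Lemma~\ref{lem:petal}(c) their center would be $w$, contrary to $m(v,w)=0$. Suppose that $w$ is a leaf in color $c$. By the same lemma its center is $v$ or $v'$, and it is not $v'$ because $w\notin R_{v'}$. As $m(w,v)=1$, it follows that $c=c(v)$. But then the Steiner vertex $v'$ is a petal of $vw$, contrary to Lemma~\ref{lem:petal}(b). This proves the claim.

Different choices of $(v,w)$ give different triples, because a triple contains at most one member of $\PP$ and $Q_v\cap Q_{v'}=\emptyset$. Summing Lemma~\ref{lem:matching} over all colors, we obtain
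\[ \sum_{v\in P}|Q_v\setminus R_{v'}|\le\sum_{v\in P}\big(s(v)+x(v)\big)+\frac85\sum_{v\in[n]}x(v). \]
Combining this with \eqref{eq:w1} and \eqref{eq:QR} gives
\[ \sum_{v\in P}\omega(v)+\frac85\sum_{v\in[n]}x(v)\ge 2g|\PP|-o(n^2), \]
as required.
\end{proof}

We can now finish the proof of Theorem~\ref{main:upper}. By Lemmas~\ref{lem:V0} and~\ref{lem:V1},
\[ \Omega\ge2g^2+g\Big(\frac{\ell^2}{n}-\frac\ell2\Big)-o(n^2)\ge2g^2-\frac{gn}{16}-o(n^2). \]
Comparing this with Lemma~\ref{lem:total} and dividing by $n^2$, we get
\[ 1+o(1)\ge2\Big(\frac6{19}\Big)^2+\Big(\frac{13}5-\frac1{16}\Big)\frac6{19}=\frac{14451}{14440}. \]
This is false for large $k$. \qed

\section{Lower Bound}

We use the following set of residues. Its Cayley digraph is an oriented graph of the kind constructed in \cite{AHLNVW,BB,Ch}. We claim no novelty for it and include the verification for completeness.

\begin{lemma}\label{lem:29}
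Let $G=\{1,7,16,20,23,24,25\}\subseteq\mathbb Z_{29}$. Then $G-G=\mathbb Z_{29}$, and no sum of one, two or three elements of $G$, with repetitions allowed, is zero.
\end{lemma}

\begin{proof}
The set $G$ is the multiplicative group of nonzero fourth powers, and its cosets are represented by $1,2,4,8$. The set $G-G$ is invariant under multiplication by $G$. It contains $0$ as well as $1=24-23$, $2=25-23$, $4=20-16$ and $8=24-16$, so it is all of $\mathbb Z_{29}$.

A vanishing sum can be scaled so that one of its terms is $1$. But $-G=\{4,5,6,9,13,22,28\}$ contains neither $1$ nor any element of $1+G=\{2,8,17,21,24,25,26\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:lower}]
An $\M$-free coloring stays $\M$-free if we add a vertex and give all triples through it a new color. So it suffices to color the triples of a set of size $30m$ with $29m$ colors, where $m=\lfloor k/29\rfloor$.

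Take the vertex set $(\mathbb Z_{29}\times[m])\cup\{y_1,\dots,y_m\}$. For $a\in\mathbb Z_{29}$ let
\[ W_a=\big((a+G)\times[m]\big)\cup\{y_1,\dots,y_m\}, \]
and let $U_a$ be its complement. Since $0\notin G$, we have $(a,i)\in U_a$. For $a\in\mathbb Z_{29}$ and $i\in[m]$, let $\HH_{a,i}$ consist of the triples in $W_a$ that contain $y_i$ and the triples in $U_a$ that contain $(a,i)$. This is a union of two vertex-disjoint stars. It is $\M$-free, because $\M$ is connected and has two disjoint edges. It remains to show that these $29m$ hypergraphs cover all triples.

Since $G-G=\mathbb Z_{29}$, any two residues lie in a common translate of $G$. Thus any two vertices lie in a common set $W_a$, and every triple containing some $y_i$ is covered.

Any other triple has the form $\{(a_1,i_1),(a_2,i_2),(a_3,i_3)\}$. If it is not covered, then for each $h\in\{1,2,3\}$ it is not contained in $U_{a_h}$, so there is $h'\ne h$ with $a_{h'}-a_h\in G$. The map $h\mapsto h'$ has a cycle of length 2 or 3. The differences along this cycle are elements of $G$ with sum zero, contrary to Lemma~\ref{lem:29}.
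\end{proof}

\section{Conclusion}

We have not determined the asymptotics of $r_k(\M)$: our results place $r_k(\M)/k$ between $30/29$ and $19/13$ for large $k$, and we do not expect either constant to be sharp. Nor does our argument improve the upper bound for the loose path. Joining each of many disjoint pairs to every vertex of a further set creates no copy of $\LL$, so Lemma~\ref{lem:matching} has no counterpart there.

Any upper bound on $r_k(\M)$ with a constant below $4/3$ will have to account for sparse families of triples, as Lemma~\ref{lem:matching} does. Indeed, $(3/4+o(1))n$ colors suffice for infinitely many $n$ if $O(n^2)$ triples may be left uncolored. To see this, let $q\equiv3\pmod4$ be prime and let $\chi$ be the Legendre symbol modulo $q$. On the $n=2q$ vertices $\mathbb Z_q\times\{\pm1\}$, draw an arc from $(i,a)$ to $(j,b)$ when $ab\chi(j-i)=1$. Take the star with center $(i,a)$ whose leaves are the out-neighbors of $(i,a)$. The stars at $(i,1)$ and $(i,-1)$ are disjoint, so $q$ colors cover all transitive triangles. The arc from $(i,a)$ to $(j,b)$ lies in $(q-2+ab)/2$ directed triangles, since $\sum_l\chi((l-j)(i-l))=1$. By the theorem of Pippenger and Spencer \cite{PS}, a hypergraph of fixed uniformity with all degrees $(1+o(1))\Delta$ and all codegrees $o(\Delta)$ has chromatic index $(1+o(1))\Delta$. Applied to the directed triangles, viewed as triples of arcs, it splits them into $(1/2+o(1))q$ partial Steiner triple systems, each of which is $\M$-free. The only triples left are those through both $(i,1)$ and $(i,-1)$ for some $i$.

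\end{document}
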